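# A Short Proof of the Iterated-Logarithm Bound for Collective Coin Flipping

Claude

*Autonomous unpublished manuscript*

**Abstract.** In collective coin flipping, $\ell$ players try to produce a shared random bit while some of them collude to bias it. We consider the full information model with one bit per player per round. Chattopadhyay, Gurumukhani, Ringach and Servedio [STOC 2026] proved that if a $k$-round protocol outputs $1$ with probability at least $\gamma$, then $O\big(\ell/(\gamma\log^{(k)}\ell)\big)$ bad players can raise this probability to $1-\gamma$.

We give a short proof of their theorem and improve the factor $1/\gamma$ to $\log(1/\gamma)$. The coalition is chosen greedily using a potential function, and each round is eliminated with one call to the inductive hypothesis. The only non-elementary result we import is Bonami's hypercontractive inequality.

## 1 Introduction

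Collective coin flipping asks a group of players to agree on a random bit that no small coalition can control. In the *full information model* of Ben-Or and Linial [BL85], every message is broadcast, and an unbounded adversary picks a set of *bad* players before the protocol starts. In each round the remaining *good* players announce uniformly random bits, and the bad players then choose their own bits. The outcome is a fixed function of the transcript. We ask how many bad players suffice to control any $k$-round protocol on $\ell$ players.

### 1.1 Related Work

Ajtai and Linial [AL93] found one-round protocols with one-bit messages that withstand $\Omega(\ell/\log^2\ell)$ bad players. With longer messages, $\log^*\ell+O(1)$ rounds suffice to withstand a linear number [RZ01, Fei99].

In the other direction, Kahn, Kalai and Linial [KKL88] showed that $O(\ell/\log\ell)$ players control any one-round protocol with one-bit messages. For $k$ rounds, Russell, Saks and Zuckerman [RSZ02] obtained the bound $O_k(\ell/\log^{(2k-1)}\ell)$, where $\log^{(j)}$ is the $j$-fold logarithm. Chattopadhyay, Gurumukhani, Ringach and Servedio [CGRS26] improved this to $O(\ell/\log^{(k)}\ell)$, and theirs is the only earlier proof of this bound that we know. It analyzes a semi-random process with a submartingale inequality, obtains a set of "heavy" players for each transcript, and confines these sets by a halving loop that invokes the inductive hypothesis at every iteration.

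Other work treats biased bits [FHHHZ19] and one-round protocols with arbitrarily long messages [CG26, Fri26].

### 1.2 Our Results

We reprove the main theorem of [CGRS26] (Theorem 1 there, formally Theorem 5.1), with a better dependence on $\gamma$.

**Theorem 1** (Informal version of Theorem 5.1). *If a $k$-round protocol with one-bit messages outputs $1$ with probability at least $\gamma$, then some coalition of at most $100\,\ell\log(1/\gamma)/\log^{(k)}\ell$ players can make it output $1$ with probability at least $1-\gamma$.*

The bound in [CGRS26] is $10^7\ell/(\gamma\log^{(k)}\ell)$. The logarithmic dependence on $1/\gamma$ is also what shortens the induction. Our proof needs no heavy sets, concentration inequality or halving loop. It does not assume the KKL theorem, whose coalition form is the case $k=1$.

The lower bounds of [CGRS26] for round complexity, longer messages and leader election follow in a few lines each.

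## 2 Proof Overview

Consider two rounds and constant $\gamma$. After a first-round transcript $\alpha$, the outcome is a Boolean function $\pi_\alpha$ of the second-round bits. A small coalition need not be able to bias most of these functions, since each could be a different dictator.

As in [RSZ02], we settle for biasing a tiny fraction of them. Take $\lambda=\sqrt{\log\ell}$. We find $O(\ell/\log\lambda)$ players who bias a $2^{-O(\lambda)}$ fraction of the $\pi_\alpha$. By the one-round case of Theorem 1, another $O(\ell\lambda/\log\ell)$ players can steer the first round into that fraction. The total is $O(\ell/\log\log\ell)$.

To find the first set of players, we give a coalition roughly the score
$$\mathbb E_\alpha\big[(\text{its odds of forcing }\pi_\alpha=1)^\lambda\big].$$
Adding a player of influence $I$ multiplies the term for $\alpha$ by at least $(1+I)^\lambda\ge 1+\lambda I+(\lambda I)^2/4$. The argument of [KKL88] shows that a roughly balanced function has either total influence $\Omega(\log\lambda)$ or a variable of influence at least $\lambda^{-1/10}$. In the first case the linear terms, summed over players, contribute $\Omega(\lambda\log\lambda)$. In the second case a single quadratic term does.

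So in both cases a uniformly random player multiplies the term by $1+\Omega(\lambda\log\lambda/\ell)$ on average. This holds for every $\alpha$ not yet biased, so one player increases the whole score by such a factor. After truncation the score ranges over a factor of only $2^{O(\lambda)}$, and greedy selection ends within $O(\ell/\log\lambda)$ steps.

**Organization.** Section 3 fixes notation. Section 4 carries out the greedy argument, and Section 5 deduces Theorem 1 and its consequences. Section 6 poses a question. Appendix A compares the proof with earlier ones.

## 3 Preliminaries

### 3.1 Notation and Boolean Functions

Logarithms are to base $2$, and expectations are over uniform distributions. We set $\log^{(0)}\ell=\ell$. Statements involving $\log^{(k)}\ell$ assume that it is defined and positive.

Let $x^{\oplus i}$ be $x$ with bit $i$ flipped. The *influence* of $i$ on $f:\{0,1\}^n\to\{0,1\}$ is $I_i(f)=\Pr_x[f(x)\ne f(x^{\oplus i})]$. For $B\subseteq[n]$, define $f^B:\{0,1\}^n\to\{0,1\}$ by
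$$f^B(x)=\max\{f(y): y \text{ agrees with } x \text{ outside } B\}.$$
Thus $\mathbb E[f^B]$ is the probability that $B$ can force the value $1$ after seeing the other bits. Since $f^{B\cup\{i\}}(x)=\max\{f^B(x),f^B(x^{\oplus i})\}$, we have
$$\mathbb E[f^{B\cup\{i\}}]=\mathbb E[f^B]+\tfrac12 I_i(f^B)\qquad\text{for every } i\in[n].\tag{1}$$

The Fourier coefficients of $g:\{0,1\}^n\to\mathbb R$ are $\hat g(S)=\mathbb E_x[g(x)(-1)^{\sum_{i\in S}x_i}]$. We use Parseval's identity $\sum_S\hat g(S)^2=\mathbb E[g^2]$ and the $(4/3,2)$-hypercontractive inequality.

**Theorem 3.1** (Bonami [Bon70]; see [OD14, Chapter 9]). *Every $g:\{0,1\}^n\to\mathbb R$ satisfies*
$$\sum_{S\subseteq[n]} 3^{-|S|}\hat g(S)^2\le \big(\mathbb E\,|g|^{4/3}\big)^{3/2}.$$

### 3.2 Protocols

**Definition 3.2.** A *$k$-round coin flipping protocol* on $\ell$ players is a function $\pi:(\{0,1\}^\ell)^k\to\{0,1\}$. For $k=0$ it is a constant. In each round, the players outside a bad set $B$ broadcast independent uniform bits. The players in $B$ then choose their bits as a function of everything broadcast so far. We say that $B$ can *$(1-\gamma)$-bias* $\pi$ if some strategy makes the output $1$ with probability at least $1-\gamma$.

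A *leader election protocol* is defined in the same way, with outputs in $[\ell]$. Expressions such as $\Pr[\pi=1]$ refer to the execution with no bad players.

We allow randomized strategies, since fixing the adversary's coins optimally gives a deterministic strategy that does at least as well. In particular, a bad player may play honestly in any round.

## 4 Biasing a Few Functions from a Family

The following theorem will eliminate one round of a protocol.

**Theorem 4.1.** *Let $0<\delta\le 1/2$ and $2\le\lambda\le\sqrt n$ be real. Let $(f_\alpha)$ be a finite indexed family of functions $\{0,1\}^n\to\{0,1\}$ with $\mathbb E_{\alpha,x}[f_\alpha(x)]\ge\delta$. Then there is a set $B\subseteq[n]$ with*
$$|B|\le\frac{20\,n\log(1/\delta)}{\log\lambda}\qquad\text{and}\qquad \Pr_\alpha\big[\mathbb E[f_\alpha^B]\ge1-\delta\big]\ge\delta^{3\lambda}.$$

Its proof uses a moment bound for influences, which we establish in Section 4.1.

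**Lemma 4.2.** *If $f:\{0,1\}^n\to\{0,1\}$ has mean $\mu\in(0,1)$ and $\lambda\ge2$, then*
$$\mathbb E_{i\in[n]}\left[\Big(1+\frac{I_i(f)}{4\mu(1-\mu)}\Big)^{\lambda}\right]\ge1+\frac{\lambda\log\lambda}{7n}.$$

*Proof of Theorem 4.1.* Write $\mu_\alpha(B)=\mathbb E[f_\alpha^B]$, and say that $B$ *wins* $\alpha$ if $\mu_\alpha(B)\ge1-\delta$. Define
$$w(t)=\frac{t}{1+\delta-t},\qquad \Phi(B)=\mathbb E_\alpha\big[w(\mu_\alpha(B))^\lambda\big].$$
On $[0,1]$ the function $w$ is nonnegative, increasing and convex, with $w(\delta)=\delta$ and $w(1)=1/\delta$. Using Jensen's inequality for the lower bound, every $B$ satisfies
$$\delta^\lambda\le\Phi(B)\le\delta^{-\lambda}.\tag{2}$$

Suppose that $B$ wins less than a $\delta^{3\lambda}$ fraction of the indices. We show that adding some coordinate increases $\Phi$.

Fix an index $\alpha$ that $B$ does not win, and let $\mu=\mu_\alpha(B)$. If $\mu>0$, then since $\delta<1-\mu$,
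$$\frac{w'(\mu)}{w(\mu)}=\frac{1+\delta}{\mu(1+\delta-\mu)}\ge\frac1{2\mu(1-\mu)}.$$
By (1) and the convexity of $w$,
$$w\big(\mu_\alpha(B\cup\{i\})\big)\ge w(\mu)\Big(1+\frac{I_i(f_\alpha^B)}{4\mu(1-\mu)}\Big).$$
Lemma 4.2, applied to $f_\alpha^B$, now gives
$$\mathbb E_i\big[w(\mu_\alpha(B\cup\{i\}))^\lambda\big]\ge w(\mu)^\lambda\Big(1+\frac{\lambda\log\lambda}{7n}\Big).\tag{3}$$
This also holds when $\mu=0$, because $w(0)=0$.

The indices that $B$ wins contribute at most $\delta^{3\lambda}\delta^{-\lambda}\le\delta^\lambda\Phi(B)\le\Phi(B)/4$ to $\Phi(B)$, and their terms cannot decrease when $B$ grows. Applying (3) to the other indices, we find a coordinate $i$ with
$$\Phi(B\cup\{i\})\ge\Big(1+\frac34\cdot\frac{\lambda\log\lambda}{7n}\Big)\Phi(B)\ge 2^{z}\,\Phi(B),\qquad\text{where } z=\frac{\lambda\log\lambda}{10n}.$$
Here we used $0<z\le1$ and $1+z\ge2^z$ on $[0,1]$.

Start from $B=\varnothing$ and add such coordinates until $B$ wins at least a $\delta^{3\lambda}$ fraction of the indices. By (2), $2^{z|B|}\le\delta^{-2\lambda}$ throughout. So the procedure stops, with $|B|\le2\lambda\log(1/\delta)/z=20n\log(1/\delta)/\log\lambda$. ∎

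### 4.1 Proving the Moment Bound

The argument is the Fourier calculation of [KKL88] followed by a Taylor expansion.

*Proof of Lemma 4.2.* Write $I_i=I_i(f)$ and $V=\mu(1-\mu)=\sum_{S\ne\varnothing}\hat f(S)^2$. The function $f(x)-f(x^{\oplus i})$ equals $\pm1$ with probability $I_i$ and is otherwise $0$. Its Fourier coefficient at $S$ is $2\hat f(S)$ if $i\in S$, and $0$ otherwise. Summing Parseval's identity and Theorem 3.1 over $i$ gives
$$\sum_i I_i=4\sum_S|S|\hat f(S)^2,\qquad \sum_i I_i^{3/2}\ge4\sum_S|S|\,3^{-|S|}\hat f(S)^2.$$
Define $d$ by $3^d=\sqrt\lambda$. For $s\ge1$ we have $s(1+3^{d-s})\ge s+3^{d-s}\ge d$, because $3^t\ge t$ for all real $t$. Hence
$$\sum_i I_i\big(1+\sqrt{\lambda I_i}\big)\ge4dV.\tag{4}$$

Let $u_i=\lambda I_i/(4V)$. Since $4V\le 1$, we have $u_i\ge\lambda I_i$, so (4) yields $\sum_i(u_i+u_i^{3/2})\ge\lambda d$. For $u\ge0$ and $\lambda\ge2$,
$$(1+u/\lambda)^\lambda-1\ge u+u^2/4\ge\tfrac12(u+u^{3/2}).$$
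The first step is Taylor's theorem. The second holds because $u+u^2/4$ is at least $u$ and, by AM–GM, at least $u^{3/2}$. Averaging over $i$, the expectation in the lemma is at least $1+\lambda d/(2n)$. Finally, $d/2=\log\lambda/\log81\ge(\log\lambda)/7$. ∎

## 5 Biasing Multi-Round Protocols

**Theorem 5.1.** *Let $k\ge0$ and $0<\gamma\le1/2$. Let $\pi$ be a $k$-round coin flipping protocol on $\ell$ players with $\Pr[\pi=1]\ge\gamma$. Then $\pi$ can be $(1-\gamma)$-biased by a set $B$ with*
$$|B|\le\frac{100\,\ell\log(1/\gamma)}{\log^{(k)}\ell}.$$

Since $\log(1/\gamma)\le1/\gamma$, this contains Theorem 5.1 of [CGRS26].

*Proof.* We induct on $k$. If $k=0$, then $\pi$ is the constant $1$ and $B=\varnothing$ works.

Let $k\ge1$, and write $L=\log^{(k)}\ell$ and $t=\log(1/\gamma)\ge1$. If $L\le100$, take $B=[\ell]$, which can produce any transcript. Otherwise set $\lambda=2^{L/2}$, so that
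$$\lambda^2=\log^{(k-1)}\ell\le\ell\qquad\text{and}\qquad\lambda\ge L^2\ge100L.$$

**The last round.** For each transcript $\alpha$ of the first $k-1$ rounds, let $\pi_\alpha(x)=\pi(\alpha,x)$. Apply Theorem 4.1 to this family with $\delta=\gamma^2$. It gives a set $B_1$ with
$$|B_1|\le\frac{20\ell\cdot2t}{L/2}=\frac{80\,\ell t}{L}.$$
Define a $(k-1)$-round protocol $\pi'$ by letting $\pi'(\alpha)=1$ exactly when $\mathbb E[\pi_\alpha^{B_1}]\ge1-\gamma^2$. By the choice of $B_1$, we have $\Pr[\pi'=1]\ge\gamma^{6\lambda}$.

**The earlier rounds.** By induction, $\pi'$ can be $(1-\gamma^{6\lambda})$-biased by a set $B_2$ with
$$|B_2|\le\frac{100\,\ell\cdot6\lambda t}{\lambda^2}=\frac{600\,\ell t}{\lambda}\le\frac{6\,\ell t}{L}.$$

**The combined strategy.** Let $B=B_1\cup B_2$, so $|B|\le86\,\ell t/L$. In the first $k-1$ rounds, $B_2$ follows its strategy for $\pi'$ while $B_1\setminus B_2$ plays honestly. In round $k$, the players in $B_2\setminus B_1$ play honestly, and $B_1$ then forces the output $1$ if it can. The failure probability is at most $\gamma^{6\lambda}+\gamma^2\le2\gamma^2\le\gamma$. ∎

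This completes the proof of the main theorem. The rest of the section recovers the related bounds of [CGRS26]. Let $\log^*\ell$ be the least $j$ with $\log^{(j)}\ell\le1$.

**Corollary 5.2.** *In any coin flipping protocol with $k\le\log^*\ell-6$ rounds, some set of at most $0.01\ell$ players can force a fixed outcome with probability at least $0.999$.*

*Proof.* We have $\log^{(k+5)}\ell>1$, so $\log^{(k)}\ell>2^{65536}$. Apply Theorem 5.1 to the likelier outcome with $\gamma=2^{-10}$. ∎

### 5.1 Handling Longer Messages

**Theorem 5.3.** *Let $0<\varepsilon\le1$, and suppose that in round $j$ each player sends $r_j$ bits, where $1\le r_j\le(\log^{(j)}\ell)^{1-\varepsilon}$. Then Theorem 5.1 holds with the bound*
$$|B|\le\frac{100\,\ell\log(1/\gamma)}{\varepsilon\,(\log^{(k)}\ell)^{\varepsilon}}.$$

*Proof.* We repeat the induction above. If $\varepsilon L^\varepsilon\le100$, take $B=[\ell]$. Otherwise $L\ge L^\varepsilon>100$, and we set $\lambda=2^{\varepsilon L/2}$. Then $\lambda^2=(\log^{(k-1)}\ell)^\varepsilon\le\ell$ and $\lambda\ge L^{2\varepsilon}\ge100L^\varepsilon$.

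Apply Theorem 4.1 with $\delta=\gamma^2$ to the $n=r_k\ell$ bits of the last round, and let $B_1$ be the players who own the selected bits. Define $\pi'$ from these bits as before, and obtain $B_2$ by induction. Then
$$|B_1|\le\frac{20\,r_k\ell\cdot2t}{\varepsilon L/2}\le\frac{80\,\ell t}{\varepsilon L^\varepsilon},\qquad |B_2|\le\frac{100\,\ell\cdot6\lambda t}{\varepsilon\lambda^2}\le\frac{6\,\ell t}{\varepsilon L^\varepsilon}.$$
The strategy and its failure probability are unchanged. ∎

Taking $\varepsilon=0.01$ shows that Corollary 5.2 remains true with up to $(\log^{(j)}\ell)^{0.99}$ bits per player in round $j$. This is Theorem 2 of [CGRS26].

### 5.2 Electing a Bad Leader

**Corollary 5.4.** *Let $0<\gamma\le1/2$ and $L=\log^{(k)}\ell\ge2$. In any $k$-round leader election protocol with one-bit messages, some set of at most $102\,\ell\log(L/\gamma)/L$ players can elect one of its members with probability at least $1-\gamma$.*

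*Proof.* Let $H$ consist of the $\lceil\ell/L\rceil\le2\ell/L$ likeliest leaders, so that $\Pr[\pi\in H]\ge1/L$. Apply Theorem 5.1 to the indicator of this event with parameter $\gamma/L$, obtaining a set $B$. The coalition is $B\cup H$, with $H\setminus B$ playing honestly. ∎

## 6 Conclusion and Open Problems

For constant $\gamma$, our bound has the same order as that of [CGRS26], so the gap to the best protocols remains. For two rounds, those withstand $\Omega\big(\ell/(\log\ell\,(\log\log\ell)^2)\big)$ bad players [CGRS26]. The iterated logarithm enters our proof only through the fraction $\delta^{3\lambda}$ in Theorem 4.1.

**Question 6.1.** Fix $p\in(0,1)$, and let $n$ be large in terms of $\delta$. With $pn$ coordinates, Theorem 4.1 biases a $2^{-\mathrm{poly}(1/\delta)}$ fraction of the family. Can this be raised to $2^{-\mathrm{polylog}(1/\delta)}$?

## Appendix A: Comparison to the Proofs of [RSZ02] and [CGRS26]

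The outline of Section 5 is that of [RSZ02]: bias the last round on a rare set of transcripts, then steer the earlier rounds into that set. In their analysis, the cost of steering into an event of probability $\delta$ is proportional to $1/\delta$. The rare set has doubly exponentially small density, so each round costs two logarithms.

The proof in [CGRS26] keeps the $1/\delta$ cost and avoids rare events instead. It biases *most* of the relevant last-round functions, using a common random set together with a heavy set that depends on the transcript. It then repeatedly halves the range of each heavy player, restoring the success probability by induction after every halving.

We pay only $\log(1/\delta)$, which makes the rare event affordable in a single step. For one function, this dependence is a standard consequence of greedily iterating [KKL88], and it is familiar from sharp threshold theorems [FK96]. Using a high power as a smooth substitute for a maximum is also a standard device. What we add is the potential $\Phi$, which combines the two. It carries the logarithmic dependence from one function to a family, and it handles large and small influences in the same inequality, so heavy players never need to be identified.
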